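\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cs}{\mathcal{S}}

\title{Generic Identifiability of Asymmetric Ising Models\\ from the Steady State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the steady state of the asymmetric kinetic Ising model with
sequential Glauber updates determines all couplings and fields, for generic
parameters and any number $n\ge 200$ of spins. Unknown update rates are
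determined as well, up to the unit of time. For these $n$, this settles the
uniqueness question in the inference problem of Dettmer, Nguyen and Berg, and it
shows that the exponentiated parameters are rational functions of the stationary
probabilities. We also find the exact threshold for identifiability up to
finitely many choices. Moments of order at most three suffice as soon as
$n\ge 5$, whereas for $2\le n\le 4$ even the whole distribution does not.
\end{abstract}

\section{Introduction}

Kinetic Ising models are a standard description of networks of binary units with
directed interactions, such as neurons or genes~\cite{DGZ,NZB}. The state of the
network is a vector of spins $s\in\{\pm1\}^n$. Under Glauber
dynamics~\cite{Glauber}, spin $i$ is resampled at rate $\gamma_i>0$ and receives
the value $s_i'$ with probability
\begin{equation}\label{eq:glauber}
  \frac{\exp\bigl(s_i'(h_i+\sum_{j\ne i}J_{ij}s_j)\bigr)}
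       {2\cosh\bigl(h_i+\sum_{j\ne i}J_{ij}s_j\bigr)} .
\end{equation}
Here $h_i$ is an external field and the coupling $J_{ij}$ measures the influence
of $j$ on~$i$. In the \emph{standard model} all $\gamma_i$ equal one. If $J$ is
symmetric, the stationary distribution is the Boltzmann distribution, from which
$h$ and $J$ can be read off. Otherwise detailed balance fails, and no comparable
formula is available.

The parameters of an asymmetric model can be estimated from a time
series~\cite{RoudiHertz,Zeng}. Single-cell experiments, however, only deliver
independent snapshots. Dettmer, Nguyen and Berg~\cite{DNB} therefore asked
whether the parameters can be learned from the steady state alone. They noted
that this requires $n\ge5$ by a parameter count. Using a mean-field expansion and
simulations with ten spins, they argued that correlations of order at most three
suffice. Their expansion also shows why uniqueness is delicate: to second order,
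these correlations do not distinguish $J$ from its transpose. Dettmer and
Berg~\cite{DB} then proposed an estimator based on the full distribution. They
explicitly assume that its objective function has a unique maximizer, and leave
this to be proved for the model at hand. We know of no such proof for the
asymmetric Ising model of any size.

More is known for diffusions. There are identifiability theorems for linear
drift with Gaussian noise~\cite{Dettling} or non-Gaussian noise~\cite{RH}, and
for nonparametric drift on a known acyclic graph~\cite{SD}. In these settings the
stationarity equation is linear in the unknown drift. The rates
\eqref{eq:glauber} are nonlinear in $h$ and $J$. Treating them as free unknowns
does not help, since it leaves $n2^{n-1}$ unknowns and only $2^n-1$ independent
equations.

\subsection*{Summary of the Main Contributions}

We show that for $n\ge200$ a generic asymmetric Ising model shares its steady
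state with no other, apart from a change of the unit of time. No assumption of
sparsity, acyclicity or weak coupling is made, and the competing parameters are
arbitrary. For every $n\ge5$ we prove that correlations of order at most three
generically determine the standard model up to finitely many choices. Hence the
parameter count of~\cite{DNB} is sharp for this weaker notion. Uniqueness for
$5\le n<200$ remains open.

The first result rests on the following observation. On a subcube of dimension
$m$, the rates of any Ising model depend on only $O(nm)$ numbers. The stationary
probabilities next to the subcube depend on all $n^2$ true parameters. One can
therefore differentiate the balance equations of a competing model in many
directions that leave their coefficients constant. This turns global
identifiability into a rank condition on the derivatives of the true steady
state. The condition does not mention the competitor, and it can be verified at
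one convenient degenerate parameter.

\subsection*{Outline}

Section~\ref{sec:model} puts the model in algebraic form and compares the balance
equations of two models. Section~\ref{sec:main} states the results, which are
proved in Section~\ref{sec:proofs}. Section~\ref{sec:discussion} describes their
limits and lists open problems.

\section{Asymmetric Ising Models}\label{sec:model}

\subsection{Definition of the Model}

Let $V=\{1,\dots,n\}$. We identify a state $s$ with the set $S=\{i:s_i=+1\}$ of
spins that are \emph{on}, and write $S^i=S\mathbin{\triangle}\{i\}$. We replace
$h$ and $J$ by the equivalent parameters
\[
  x_{ij}=e^{4J_{ij}}\quad(i\neq j),\qquad
  y_i=\exp\Bigl(2h_i-2\sum_{j\ne i}J_{ij}\Bigr),
\]
and put $\theta=(\gamma,x,y)$ and $|\gamma|=\sum_i\gamma_i$. By
\eqref{eq:glauber}, the odds that spin $i$ is on after an update in state $S$ are
\[
  r_i(S)=y_i\prod_{j\in S\setminus\{i\}}x_{ij}.
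\]
The rate of the jump from $S^i$ into $S$ is therefore
\[
  q_i(S)=\begin{cases}
    \gamma_i\,r_i(S)/(1+r_i(S)), & i\in S,\\
    \gamma_i/(1+r_i(S)), & i\notin S.
  \end{cases}
\]
Note that $q_i(S)+q_i(S^i)=\gamma_i$. The \emph{steady state} $\pi_\theta$ is the
unique probability vector $p$ that solves the \emph{balance equations}
\begin{equation}\label{eq:balance}
  \sum_{i\in V}q_i(S)\,p(S^i)=o(S)\,p(S),\qquad
  o(S)=|\gamma|-\sum_{i\in V}q_i(S),
\end{equation}
for all $S\subseteq V$. The discrete-time chain of~\cite{DNB}, which updates one
uniformly random spin per step, has the same steady state as the standard model.

We normalize solutions of \eqref{eq:balance} by $p(\emptyset)=1$. Recall that a
principal submatrix of a Markov generator is invertible if the chain can leave
the corresponding set of states from each of its elements. Thus the equations for
$S\neq\emptyset$ form a square system with non-zero determinant. By Cramer's rule
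each $p(S)$ is a rational function of $\theta$ over~$\qq$, so we may also
consider complex parameters. We call a complex $\theta$ \emph{admissible} if all
of its coordinates and all numbers $1+r_i(S)$ are non-zero.

\subsection{Comparing Two Sets of Balance Equations}

For fixed $p$, the equations \eqref{eq:balance} are linear in the rates. Two
dynamics with the same steady state therefore give a kernel vector of a matrix
built from~$p$. This way of comparing stationary models was used for the Lyapunov
equation in~\cite{Dettling,ABHM}. We apply it at one state at a time. Throughout,
primed symbols refer to a second parameter~$\theta'$.

\begin{definition}
Let $\theta,\theta'$ be admissible with $|\gamma|\ne0$. A state $S$ is
\emph{matched} if $q_i'(S)=\frac{|\gamma'|}{|\gamma|}\,q_i(S)$ for all $i\in V$.
\end{definition}

\begin{lemma}\label{lem:relation}
Suppose that $p$ satisfies the balance equation at $S$ for both $\theta$ and
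$\theta'$, and that $|\gamma|\,o(S)\neq0$. Put
$c_i(S)=o'(S)q_i(S)-o(S)q_i'(S)$. Then
\begin{equation}\label{eq:relation}
  \sum_{i\in V}c_i(S)\,p(S^i)=0 .
\end{equation}
If $c_i(S)=0$ for all $i$, then $S$ is matched.
\end{lemma}

\begin{proof}
Eliminating $p(S)$ from the two balance equations gives \eqref{eq:relation}. We
have $\sum_ic_i(S)=o'(S)|\gamma|-o(S)|\gamma'|$. If all $c_i(S)$ vanish, it
follows that $o'(S)/o(S)=|\gamma'|/|\gamma|$, and then that $S$ is matched.
\end{proof}

Non-trivial relations do occur at special parameters, as the following example
from~\cite{GB,Godreche} shows.

\begin{example}\label{ex:ring}
Consider the standard model on a ring of $n\ge3$ spins with $h=0$,
$J_{i,i-1}=K+\delta$ and $J_{i,i+1}=K-\delta$. Let $q$ denote the rates for
$\delta=0$, let $p$ be their Boltzmann distribution, and let $q'$ denote the
rates for another value of $\delta$. Then
\[
  q_i'(S)-q_i(S)=\tfrac14\tanh(2\delta)\,s_i(s_{i-1}-s_{i+1}).
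\]
These differences sum to zero over $i$, and $p(S^i)=p(S)$ whenever
$s_{i-1}\neq s_{i+1}$. Hence $\sum_i(q_i'(S)-q_i(S))(p(S^i)+p(S))=0$, so $p$ is
stationary for every $\delta$. In particular, the clockwise ring $\delta=K$ and
the anticlockwise ring $\delta=-K$ have the same steady state.
\end{example}

\section{Main Results}\label{sec:main}

By Example~\ref{ex:ring}, some parameters have to be excluded. We say that a
statement holds for \emph{generic} parameters if it holds outside the zero set of
a non-zero polynomial in $(x,y)$, or in $(\gamma,x,y)$ when the update rates are
allowed to vary. The excluded set is closed and has Lebesgue measure zero.

\begin{theorem}\label{thm:global}
Let $n\ge200$. Let $\theta$ be a generic parameter of the standard model, or a
generic parameter of the model with variable update rates. If $\theta'$ is any
parameter with $\pi_{\theta'}=\pi_\theta$, then
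\[
  h'=h,\qquad J'=J,\qquad \gamma'=c\,\gamma\ \text{ for some } c>0 .
\]
\end{theorem}

The factor $c$ is unavoidable, because rescaling time does not change the steady
state. The proof also excludes complex competitors, which has the following
consequence.

\begin{corollary}\label{cor:rational}
For $n\ge200$, in either model, the quantities $x_{ij}$, $y_i$ and
$\gamma_i/|\gamma|$ are rational functions of the stationary probabilities.
\end{corollary}

Inserting empirical frequencies into these functions gives an estimator. By the
delta method it is consistent and asymptotically normal at generic parameters.
Theorem~\ref{thm:global} also supplies, in the large-sample limit, the uniqueness
assumed in~\cite{DB}. There the objective function converges to
$\sum_S\pi_\theta(S)\log(\pi_\theta P_{\theta'})(S)$, where $P_{\theta'}$ is the
one-step transition matrix. This is maximal exactly when
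$\pi_\theta P_{\theta'}=\pi_\theta$, and hence only at $\theta'=\theta$.

Our second theorem covers every number of spins.

\begin{theorem}\label{thm:finite}
Consider generic parameters of the standard model.
\begin{enumerate}
\item If $n\ge5$, only finitely many parameters have the same stationary moments
  $\mathbb E[s_i]$, $\mathbb E[s_is_j]$ and $\mathbb E[s_is_js_k]$.
\item If $2\le n\le4$, infinitely many parameters have the same steady state.
\end{enumerate}
\end{theorem}

The second part is the parameter count of~\cite{DNB}. The first part leaves no
slack at $n=5$, where there are $25$ parameters and $25$ moments.

\section{Proofs}\label{sec:proofs}

We first introduce the rank condition and the matrices to which it is applied. We
then degenerate the parameters until these matrices factor, and verify the
condition in the limit. The theorems are deduced in Section~\ref{sec:final}. All
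fields have characteristic zero.

\subsection{Rank Condensers}

The next definition is a variant of the lossless rank condensers of theoretical
computer science; see~\cite{FG}. Fix finite sets $\cs$ and $E$ and an integer
$0\le u\le|E|$.

\begin{definition}
A family $(M_S)_{S\in\cs}$ of $n\times E$ matrices over a field $F$ is a
\emph{$u$-condenser} if the following holds for every extension field
$L\supseteq F$. For every subspace $D\subseteq L^E$ of codimension at most $u$,
we have $M_SD=L^n$ for more than half of all $S\in\cs$.
\end{definition}

\begin{lemma}\label{lem:open}
\begin{enumerate}
\item Being a $u$-condenser is unaffected by multiplying rows by non-zero
  scalars, which may depend on $S$, and columns by non-zero scalars that do not
  depend on $S$.
\item Suppose that the entries of the $M_S$ are rational functions over $\qq$. If
  some substitution under which they remain defined yields a $u$-condenser, then
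  $(M_S)$ is a $u$-condenser.
\end{enumerate}
\end{lemma}

\begin{proof}
Row scalings preserve ranks, and a common column scaling permutes the
subspaces~$D$. For the second claim, consider the pairs $((M_S),D)$ with $D$ of
codimension $u$ such that $M_S|_D$ has rank less than $n$ for at least half of
all $S$. They form a Zariski closed set defined over~$\qq$. The Grassmannian is
projective, so the families that are not $u$-condensers also form a closed set
defined over~$\qq$. If $(M_S)$ satisfies the equations of this set, so does each
of its specializations.
\end{proof}

The following lemma adapts the leading-term argument of Gabizon and
Raz~\cite{GR}, who treated Vandermonde matrices.

\begin{lemma}\label{lem:GR}
Let $Z$ be an $R\times E$ matrix over $L$ in which any $|E|-u$ columns have
rank~$R$. Let $w(e)$, $e\in E$, be distinct integers in $[0,W]$, and put
$\Lambda(\lambda)=\operatorname{diag}(\lambda^{w(e)})$. If $D\subseteq L^E$ has
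codimension at most $u$, then $Z\Lambda(\lambda)D=L^R$ for all but at most $RW$
values $\lambda\in L$.
\end{lemma}

\begin{proof}
The \emph{pivot} of a non-zero vector is the element of its support with the
largest weight $w$. By Gaussian elimination, the vectors in $D$ have
$\dim D\ge|E|-u$ different pivots. Among these choose $e_1,\dots,e_R$ that index
independent columns of $Z$. Let $d_k\in D$ have pivot $e_k$, with entry one
there. The determinant of the vectors $Z\Lambda(\lambda)d_k$ is a polynomial in
$\lambda$ of degree at most $\sum_kw(e_k)\le RW$. Its coefficient in degree
$\sum_kw(e_k)$ is the minor of $Z$ on $e_1,\dots,e_R$, which is not zero.
\end{proof}

\subsection{Derivatives of the Steady State Near a Subcube}

Assume $n\ge200$ and set
\[
  t=\lfloor 2n/25\rfloor\ge16,\qquad m=2t,\qquad b=n-m-1,\qquad u=n(m+2).
\]
The lower bound on $n$ serves to guarantee that
\begin{equation}\label{eq:numbers}
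  4u<b(b-2)\qquad\text{and}\qquad \binom mt>16n^3 .
\end{equation}
Indeed, $m\le0.16n$ gives $b(b-2)-4u\ge0.0656n^2-11.36n+3>0$. Moreover
$16n^3<31250(t+1)^3$. For $t=16$ this bound is below $1.6\cdot10^8$, while
$\binom{32}{16}>6\cdot10^8$. Increasing $t$ by one multiplies the bound by less
than two and the binomial coefficient by more than three.

Partition $V=A\cup\{\ell\}\cup B$ with $|A|=m$ and $B=\{1,\dots,b\}$. Let $E$ be
the set of two-element subsets of $B$. For $e=\{j,k\}\in E$ with $j<k$, write
$\partial_e=\partial/\partial x_{jk}$. We consider the states and matrices
\[
  \cs=\bigl\{T\cup\{\ell\}:T\subseteq A,\ |T|=t\bigr\},\qquad
  M_S=\bigl(\partial_e\,p(S^i)\bigr)_{i\in V,\ e\in E}.
\]

\begin{proposition}\label{prop:key}
The family $(M_S)_{S\in\cs}$ is a $u$-condenser, both over $\qq(x,y)$ in the
standard model and over $\qq(\gamma,x,y)$.
\end{proposition}

The proof occupies the next two subsections. By Lemma~\ref{lem:open} it suffices
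to treat the standard model.

\subsection{A Degeneration of the Dynamics}

We first describe the limit. Choose a prime $P$ with $b\le P<2b$ and give
$j\in B$ the weight
\[
  w_j=2P(j-1)+\bigl((j-1)^2\bmod P\bigr).
\]
Write $w(H)=\sum_{j\in H}w_j$. This is the Sidon set of Erd\H{o}s and
Tur\'an~\cite{ET}: the number $w_j+w_k$ determines $j+k$ and the residue of
$(j-1)^2+(k-1)^2$ modulo $P$, and hence $\{j,k\}$. Thus the weights $w(e)$,
$e\in E$, are distinct integers in $[0,8b^2]$.

For an integer $\tau\ge1$, consider Glauber dynamics on the subsets
$H\subseteq B$ with unit update rates, in which spin $j$ has odds
$\beta\prod_{k\in H\setminus\{j\}}x_{jk}$. Kill this chain at rate $\tau+1$ when
$|H|\le2$ and at rate $\tau$ otherwise. Let $g_\tau(e,H)$ be the expected time
spent in $H$ when starting from $e\in E$. It is a rational function of $\beta$
and $x$ whose denominator becomes a non-zero constant at $\beta=0$.

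At $\beta=0$ the spins only switch off, each at rate one. To reach $\{i\}$ from
$e=\{j,k\}\not\ni i$, spin $i$ must be switched on. To first order in $\beta$
this happens in one of the states $e$, $\{j\}$, $\{k\}$, $\emptyset$. Therefore
\begin{equation}\label{eq:g}
\begin{aligned}
  g_\tau(e,\emptyset)&=C_0+O(\beta),\\
  g_\tau(e,\{i\})&=C_1+O(\beta) &&\text{if } i\in e,\\
  g_\tau(e,\{i\})&=\beta\bigl(C_2x_{ij}x_{ik}+C_3(x_{ij}+x_{ik})+C_4\bigr)
     +O(\beta^2) &&\text{if } i\notin e,
\end{aligned}
\end{equation}
where $C_0,\dots,C_4$ are positive rational numbers that depend only on $\tau$.

Introduce a variable $\mu_a$ for each $a\in A\cup\{\ell\}$. Let $Z$ be the matrix
with columns indexed by $E$ and the following $1+2m+b=n+m$ rows:
\begin{equation}\label{eq:Z}
\begin{aligned}
  Z_{\ell,e}&=\mu_\ell^{-w(e)},\\
  Z_{a^\pm,e}&=\mu_a^{\pm w(e)}\,g_{t\pm1}(e,\emptyset) &&(a\in A),\\
  Z_{i,e}&=g_t(e,\{i\}) &&(i\in B).
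\end{aligned}
\end{equation}
In these entries we substitute $x_{kj}=-x_{jk}$ for all $j<k$ in $B$. For
$T\subseteq A$ put $\lambda_T=\prod_{a\in T}\mu_a$. Let $Z_T$ be the submatrix of
$Z$ with the $n$ rows $\ell$, $i\in B$, $a^-$ for $a\in T$, and $a^+$ for
$a\in A\setminus T$.

\begin{lemma}\label{lem:limit}
A sequence of the rescalings and substitutions in Lemma~\ref{lem:open} takes the
family $(M_{T\cup\{\ell\}})_T$ to the family $(Z_T\Lambda(\lambda_T))_T$.
\end{lemma}

We call the spins in $B$ \emph{hubs} and those in $A\cup\{\ell\}$
\emph{recorders}. In the degenerate dynamics it is rare for two hubs to be on
together, and only then can a recorder be switched on. Once $\ell$ is on, the two
hubs can activate other hubs. The substitution $x_{kj}=-x_{jk}$ gives each of
these rare events total weight zero, so that $\partial_e$ isolates the one that
starts with the pair~$e$.

\begin{proof}
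\emph{Step 1: the substitution.} With new variables $\varepsilon,\eta,\kappa$,
put
\begin{align*}
  &y_j=\varepsilon, && x_{j\ell}=\beta/\varepsilon, && x_{ja'}=1
     &&(j\in B,\ a'\in A),\\
  &y_a=\eta\kappa^2, && x_{aj}=\mu_a^{w_j}/\kappa, && x_{aa'}=1
     &&(a\in A\cup\{\ell\},\ j\in B,\ a'\in A\setminus\{a\}),
\end{align*}
and $x_{a\ell}=0$ for $a\in A$. The variables $x_{jk}$ with $j,k\in B$ stay free,
so this substitution commutes with every $\partial_e$. In a state $S$ with
$H=S\cap B$, a recorder $a$ now has odds $\eta\kappa^{2-|H|}\mu_a^{w(H)}$, except
that the odds are zero if $a\in A$ and $\ell\in S$. All rates are defined at
$\kappa=0$, where the dynamics is as follows.
\begin{itemize}
\item A hub $j$ has odds $\varepsilon\prod_{k\in H\setminus\{j\}}x_{jk}$ if
  $\ell$ is off, and $\beta\prod_{k\in H\setminus\{j\}}x_{jk}$ if $\ell$ is on.
\item An update sets a recorder $a$ to on with probability $0$ if $|H|\le1$,
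  with probability $\eta\mu_a^{w(H)}/(1+\eta\mu_a^{w(H)})$ if $|H|=2$, and with
  probability $1$ if $|H|\ge3$. The exception is that this probability is $0$ for
  $a\in A$ whenever $\ell$ is on.
\end{itemize}
If we further set $\varepsilon=\eta=\beta=0$, we get a Markov chain with constant
rates in which $\emptyset$ can be reached from every state: first the hubs switch
off, and then the recorders. So every principal minor of the generator that
avoids $\emptyset$ becomes a non-zero constant. It follows that $p$ and its
derivatives $\partial_ep$ remain defined under the substitution and at
$\kappa=0$, and that they then expand as power series in $\varepsilon$. The same
observation justifies the substitutions in the next two steps. From now on
$\kappa=0$.

\emph{Step 2: the leading term in $\varepsilon$.} Call $\emptyset$ and the states
$\{k\}$, $k\in B$, \emph{inner}, and all other states \emph{outer}. The only
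jumps from an inner to an outer state are $\{k\}\to\{j,k\}$ with $j,k\in B$. They
have rate $\varepsilon x_{jk}+O(\varepsilon^2)$. At $\varepsilon=0$ the state
$\emptyset$ is absorbing, so $p(S)=O(\varepsilon)$ for $S\ne\emptyset$. The
balance equations of the outer states then give $p(S)=O(\varepsilon^2)$ for outer
$S$, and the equation at $\{k\}$ gives $p(\{k\})=\varepsilon+O(\varepsilon^2)$.

Let $Q$ be the generator at $\varepsilon=0$, restricted to the outer states, and
let $G=(-Q)^{-1}$. Solving the balance equations of the outer states yields
\[
  p(S)=\varepsilon^2\sum_{\{j,k\}\in E}(x_{jk}+x_{kj})\,G(\{j,k\},S)
       +O(\varepsilon^3)\qquad(S\text{ outer}).
\]
All states $S^i$ with $S\in\cs$ are outer. Divide $M_S$ by $\varepsilon^2$, put
$\varepsilon=0$, and then substitute $x_{kj}=-x_{jk}$. The terms in which
$\partial_e$ acts on $G$ vanish, and the $(i,e)$ entry becomes $G(e,S^i)$.

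\emph{Step 3: the leading term in $\eta$.} Under $Q$, no hub is switched on while
$\ell$ is off, and $\ell$ is not switched off while $|H|\ge3$. Hence states with
$\ell$ off and $|H|\ge3$ cannot be reached from $e$, and we discard them. On the
remaining outer states let $Q_0=Q|_{\eta=0}$ and $G_0=(-Q_0)^{-1}$. Then $Q_0$
never switches on a recorder, and
\[
  G=\sum_{k\ge0}G_0\bigl((Q-Q_0)G_0\bigr)^k,\qquad Q-Q_0=O(\eta).
\]
Each factor $Q-Q_0$ switches on at most one recorder. So if a state $U$ contains
$\rho$ recorders, then $G(e,U)=O(\eta^\rho)$. The coefficient of $\eta^\rho$
comes from paths that switch on exactly these recorders, once each, and switch
off no recorder.

On such a path $\ell$, if it belongs to $U$, is the last recorder to be switched
on, because it blocks the others. While $\ell$ is off the set of active hubs can
only shrink, and switching on a recorder requires two active hubs. Hence every
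recorder $a$ is switched on while $H=e$, and contributes the factor
$\eta\mu_a^{w(e)}$. After $\ell$ is on, the hubs follow the chain that defines
$g_\tau$, where $\tau=|U\cap A|$. Its killing rate is the total rate at which the
recorders switch off. All other holding times and rates along the path depend
only on the numbers of active spins. Thus, for $T'\subseteq A$ with
$|T'|=\tau\ge1$ and $H\subseteq B$,
\begin{align*}
  G(e,T')&=\eta^{\tau}K_\tau\,\lambda_{T'}^{w(e)}+O(\eta^{\tau+1}),\\
  G(e,T'\cup\{\ell\}\cup H)&=\eta^{\tau+1}K'_\tau\,(\mu_\ell\lambda_{T'})^{w(e)}
      g_\tau(e,H)+O(\eta^{\tau+2}),
\end{align*}
with positive rational constants $K_\tau$ and $K'_\tau$.

The neighbors of $S=T\cup\{\ell\}$ are $T$, the states $T^a\cup\{\ell\}$ for
$a\in A$, and the states $T\cup\{\ell,i\}$ for $i\in B$. Divide each row by its
power of $\eta$ and its constant, put $\eta=0$, and divide column $e$ by
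$\mu_\ell^{w(e)}$. By \eqref{eq:Z}, the result is $Z_T\Lambda(\lambda_T)$.
\end{proof}

\subsection{The Rank of the Limit Matrix}

\begin{lemma}\label{lem:rank}
Any $|E|-u$ columns of $Z$ have rank $n+m$.
\end{lemma}

\begin{proof}
View the chosen columns as the edges of a graph on $B$. By \eqref{eq:numbers} it
has more than $b^2/4$ edges. So it has a connected component $(B_1,E_1)$ with
$|E_1|>|B_1|\,b/4$. This component is not bipartite, since $|E_1|>|B_1|^2/4$. As
$|E_1|\le|B_1|^2/2$, we also have $|B_1|>b/2$, and therefore
\begin{equation}\label{eq:E1}
  |E_1|>b^2/8>u/2>2(n+m).
\end{equation}

Restrict $Z$ to the columns $E_1$, divide the rows $i\in B\setminus B_1$ by
$\beta$, and put $\beta=0$. This cannot increase the rank. By \eqref{eq:g}, the
rows become non-zero multiples of the following vectors, indexed by
$e=\{j,k\}\in E_1$:
\begin{enumerate}
\item[(a)] the incidence vector $(\mathbf 1_{i\in e})_e$, for each $i\in B_1$;
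\item[(b)] $(C_2x_{ij}x_{ik}+C_3(x_{ij}+x_{ik})+C_4)_e$, for each
  $i\in B\setminus B_1$;
\item[(c)] $(\mu_\ell^{-w(e)})_e$;
\item[(d)] the two vectors $(\mu_a^{w(e)})_e$ and $(\mu_a^{-w(e)})_e$, for each
  $a\in A$.
\end{enumerate}
The vectors (a) are independent because the component is connected and not
bipartite. We add the other vectors one at a time, and those in (d) one pair at a
time. Each step involves only variables that have not appeared before. Let $N$ be
the space of vectors orthogonal to all earlier rows, taken over the field
generated by the earlier variables. By \eqref{eq:E1}, $N\neq0$.

In cases (b) and (c) take any non-zero $f\in N$. Its scalar product with the new
row is not zero, since the monomials $x_{ij}x_{ik}$, respectively
$\mu_\ell^{-w(e)}$, are distinct for distinct $e$. So the rank increases by one.

In case (d) there are fewer than $n+m$ earlier rows. Hence $N$ contains a
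non-zero $f$ supported on the $n+m$ edges of smallest weight, and a non-zero $f'$
supported on the $n+m$ edges of largest weight. These two sets are disjoint by
\eqref{eq:E1}. Put $\phi(\mu)=\sum_ef_e\mu^{w(e)}$ and
$\psi(\mu)=\sum_ef'_e\mu^{w(e)}$. The scalar products of $f$ and $f'$ with the
two new rows form a $2\times2$ matrix with determinant
\[
  \phi(\mu_a)\,\psi(\mu_a^{-1})-\psi(\mu_a)\,\phi(\mu_a^{-1}).
\]
Both products are non-zero. The first contains only negative powers of $\mu_a$
and the second only positive powers. So the determinant is not zero, and the rank
increases by two.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $L$ be a field that contains the variables of $Z$, and let $D\subseteq L^E$
have codimension at most $u$. By Lemmas~\ref{lem:GR} and~\ref{lem:rank}, the map
$Z\Lambda(\lambda)$ is surjective on $D$ for all but at most $8(n+m)b^2<8n^3$
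values of $\lambda$. The $\binom mt$ elements $\lambda_T$ are distinct. By
\eqref{eq:numbers}, fewer than half of them are exceptional. If
$Z\Lambda(\lambda_T)$ is surjective on $D$, then so is its submatrix
$Z_T\Lambda(\lambda_T)$. Hence these submatrices form a $u$-condenser, and
Lemmas~\ref{lem:open} and~\ref{lem:limit} finish the proof.
\end{proof}

\subsection{Proofs of the Main Theorems}\label{sec:final}

We prove the following complex version of Theorem~\ref{thm:global}.

\begin{proposition}\label{prop:complex}
Let $n\ge200$. Let $\theta$ be a complex parameter such that either all its
coordinates are algebraically independent over $\qq$, or $\gamma=(1,\dots,1)$ and
the coordinates of $(x,y)$ are. Let $p$ be the normalized solution of its balance
equations. If $p$ also satisfies the balance equations of an admissible
$\theta'$, then $x'=x$, $y'=y$ and $\gamma'=c\gamma$ for some $c\ne0$.
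\end{proposition}

\begin{proof}
\emph{More than half of the states in $\cs$ are matched.} By algebraic
independence, each $\partial_e$ defines a derivation of the subfield
$\qq(\theta)$ of $\cc$. Since the characteristic is zero, it extends to a
derivation of $\cc$. Fix such extensions. For $d\in\cc^E$ we obtain a derivation
$\partial_d=\sum_ed_e\partial_e$ of $\cc$. Let $D$ be the space of all $d$ for
which $\partial_d$ annihilates the numbers
\[
  \gamma_i',\qquad r_i'(\{\ell\}),\qquad x'_{ia}
  \qquad(i\in V,\ a\in A\setminus\{i\}).
\]
These are at most $n(m+2)=u$ linear conditions on $d$.

Let $S\in\cs$ and $d\in D$. The rates $q_i'(S)$ and $o'(S)$ are rational
expressions in the listed numbers, so $\partial_d$ annihilates them. It also
annihilates $q_i(S)$ and $o(S)$: since $S\cap B=\emptyset$, these involve no
$x_{jk}$ with $k\in B$. Thus $\partial_dc_i(S)=0$, and applying $\partial_d$ to
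\eqref{eq:relation} gives
\[
  \sum_{i\in V}c_i(S)\,(M_Sd)_i=0\qquad\text{for all }d\in D .
\]
By Proposition~\ref{prop:key}, $M_SD=\cc^n$ for more than half of all $S\in\cs$.
For these states all $c_i(S)$ vanish. The numbers $|\gamma|$ and $o(S)$ are
non-zero by algebraic independence, so these states are matched by
Lemma~\ref{lem:relation}.

\emph{More than half of all states are matched.} Exchanging the two values of a
spin $k$ turns the model into another model of the same kind. It replaces
$y_k,x_{kj}$ by $y_k^{-1},x_{kj}^{-1}$, and it replaces $y_i,x_{ik}$ by
$y_ix_{ik},x_{ik}^{-1}$ for $i\neq k$. This preserves admissibility and algebraic
independence. The first part therefore applies to each translate
$\{S\mathbin{\triangle}U:S\in\cs\}$ with $U\subseteq V$. Every state lies in the
translate for exactly $|\cs|$ sets $U$, so averaging over $U$ proves the claim.

\emph{Conclusion.} Put $c=|\gamma'|/|\gamma|$. For each $j\in V$ the pairs
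$\{S,S^j\}$ partition the state space, so some such pair consists of two matched
states. For this pair,
\[
  \gamma_j'=q_j'(S)+q_j'(S^j)=c\bigl(q_j(S)+q_j(S^j)\bigr)=c\gamma_j .
\]
Hence $\gamma'=c\gamma$ and $c\ne0$. It follows that $r_i'(S)=r_i(S)$ for all $i$
and all matched $S$. For $i\neq j$, the quotient of the values of $r_i$ on a
matched pair $\{S,S^j\}$ is $x_{ij}^{\pm1}$. This gives $x'=x$, and then any
matched state gives $y'=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
In either model, consider the admissible $\theta$ for which the determinant in
Cramer's rule is non-zero but the conclusion of Proposition~\ref{prop:complex}
fails for some $\theta'$. By Chevalley's theorem they form a constructible set
defined over $\qq$. This set contains no point with algebraically independent
coordinates. Hence it lies in the zero set of a non-zero polynomial.
\end{proof}

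\begin{proof}[Proof of Corollary~\ref{cor:rational}]
Take a positive real $\theta$ as in Proposition~\ref{prop:complex}, and let $F$
be the field generated by its stationary probabilities. An automorphism of $\cc$
that fixes $F$ sends $\theta$ to an admissible parameter whose balance equations
have the same solution $\pi_\theta$. By the proposition, it fixes $x_{ij}$, $y_i$
and $\gamma_i/|\gamma|$. The fixed field of all such automorphisms is $F$, so
these numbers lie in $F$. By algebraic independence, the resulting formulas are
identities of rational functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For $2\le n\le4$ we have $n^2>2^n-1$, and the second part follows from the
constant rank theorem.

Let $n\ge5$. The moments in the first part are related by an invertible affine
map to the probabilities $m_U$ that all spins in $U$ are on, for $1\le|U|\le3$.
These are rational functions of $(x,y)$. By the theorem on the dimension of
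fibers, it suffices to show that their Jacobian has rank $n^2$ at some point.

Replace $y$ by $\varepsilon y$, write $p(S)=\varepsilon^{|S|}p_\varepsilon(S)$,
and divide the balance equation at $S\neq\emptyset$ by $\varepsilon^{|S|}$. At
$\varepsilon=0$ this gives the invertible triangular system
\[
  |S|\,p_0(S)=\sum_{i\in S}r_i(S)\,p_0(S\setminus\{i\}),\qquad p_0(\emptyset)=1 .
\]
Hence $m_U=\varepsilon^{|U|}(p_0(U)+O(\varepsilon))$, and it is enough to prove
the rank statement for the functions $p_0(U)$. Use coordinates
$x_{ij}=\sigma_{ij}(1+\alpha_{ij})$ with $\sigma$ symmetric and $\alpha$
antisymmetric. Then
\begin{gather*}
  p_0(\{i\})=y_i,\qquad p_0(\{i,j\})=y_iy_j\sigma_{ij},\\
  p_0(\{i,j,k\})=y_iy_jy_k\,\sigma_{ij}\sigma_{ik}\sigma_{jk}
     \bigl(1+\tfrac13\Phi_{ijk}\bigr),\qquad
  \Phi_{ijk}=\alpha_{ij}\alpha_{ik}+\alpha_{ji}\alpha_{jk}+\alpha_{ki}\alpha_{kj}.
\end{gather*}
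A weighted form of $\Phi_{ijk}$ also occurs in the mean-field expansion
of~\cite{DNB}. The first two formulas determine $y$ and $\sigma$. It remains to
show that $\alpha\mapsto(\Phi_{ijk})$ has an injective differential for generic
$\alpha$.

Suppose first that $n=5$, and read indices modulo five. Consider the point with
$\alpha_{i,i+1}=1$ and $\alpha_{i,i+2}=0$. For a tangent vector with components
$\xi_i=d\alpha_{i,i+1}$ and $\zeta_i=d\alpha_{i,i+2}$, the formula
$\partial\Phi_{ijk}/\partial\alpha_{ij}=\alpha_{ik}-\alpha_{jk}$ gives
\[
  d\Phi_{i,i+2,i+3}=-\zeta_i-\zeta_{i+3},\qquad
  d\Phi_{i,i+1,i+2}=2\zeta_i-\xi_i-\xi_{i+1}.
\]
Since five is odd, the vanishing of the first expressions forces $\zeta=0$. The
vanishing of the second ones then forces $\xi=0$. For $n>5$ and generic $\alpha$,
this shows that a vector in the kernel vanishes on the pairs within any five
spins. Hence it is zero.
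\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Small systems}

For all but finitely many $n$, snapshots of a generic asymmetric Ising model
carry the same information about $h$ and $J$, in the sense of identifiability, as
a full trajectory. The bound $n\ge200$ comes from the inequalities
\eqref{eq:numbers} and has not been optimized. Theorem~\ref{thm:finite} shows
that the true threshold is at least five.

\begin{problem}
Decide whether the standard model is generically globally identifiable for every
$n\ge5$, and whether for large $n$ the moments of order at most three already
determine the parameters uniquely.
\end{problem}

\subsection{Sparse networks and sample size}

Theorem~\ref{thm:global} allows any competitor, but the true parameter must be
generic in the full model. It makes no claim about true parameters with
prescribed zero couplings or zero fields. In a network of bounded degree there
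are too few true parameters for the choice of $D$ in
Proposition~\ref{prop:complex}.

\begin{problem}
Characterize the directed graphs for which generic couplings supported on the
graph are determined by the steady state.
\end{problem}

Our results are also qualitative. Corollary~\ref{cor:rational} does not provide
an efficient algorithm or a bound on the number of samples, and the experiments
in~\cite{DNB,DB} indicate that this number can be large.

\subsection{Parallel updates}

The proof uses that the balance equation at a state involves only the rates of
single flips at that state. If all spins are updated simultaneously, as in the
second dynamics considered in~\cite{DNB}, every balance equation involves every
parameter.

\begin{problem}
Prove an analogue of Theorem~\ref{thm:global} for parallel Glauber dynamics.
\end{problem}

\end{document}
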